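\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Card}{\mathrm{Card}}

\title{Factor Complexity of Arnoux-Rauzy-Poincar\'e Words:\\
a Short Proof by Common Suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Arnoux-Rauzy-Poincar\'e continued fraction algorithm turns a totally
irrational vector into an infinite word on three letters. Berth\'e and Labb\'e
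proved that the factor complexity of this word satisfies
$p(n+1)-p(n)\in\{2,3\}$ and $2n+1\leq p(n)\leq\frac52n+1$. We give a short and
self-contained proof of their theorem. It replaces the classification of
bispecial factors by a recurrence on three words, the longest common suffixes
attached to the three pairs of letters. It also yields an exact formula for
$p(n+1)-p(n)$.
\end{abstract}

\section{Introduction}

A multidimensional continued fraction algorithm expands a vector into a sequence
of non-negative integer matrices. If each matrix is replaced by a substitution
having it as incidence matrix, the expansion becomes an infinite composition of
substitutions, and hence defines an infinite word, called $S$-adic. The ordinary
continued fraction algorithm produces the Sturmian words in this way. On three
letters, one looks for algorithms whose words still have a small factor
complexity $p(n)$, that is, few factors of each length $n$. The words of Arnoux
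and Rauzy \cite{AR91} have complexity $2n+1$, but their algorithm only applies
to a set of vectors of measure zero. The Arnoux-Rauzy-Poincar\'e algorithm
removes this limitation by using a Poincar\'e step whenever an Arnoux-Rauzy step
is impossible. The purpose of this paper is to give a simple proof of the
following theorem of Berth\'e and Labb\'e \cite{BL15}, in which
$\Delta=\{\bx\in\RR_+^3\mid x_1+x_2+x_3=1\}$.

\begin{theorem}[\bf Factor Complexity]\label{thm:main}
Let $\bx\in\Delta$ be totally irrational, and let $\bu$ be a word produced from
$\bx$ by the Arnoux-Rauzy-Poincar\'e algorithm. For every $n\geq0$, its factor
complexity satisfies
\[
p(n+1)-p(n)\in\{2,3\}
\qquad\text{and}\qquad
2n+1\leq p(n)\leq\tfrac52n+1 .
\]
\end{theorem}

The proof in \cite{BL15}, which refines the bound $3n+1$ of \cite{BL13}, is to
our knowledge the only one so far; a similar strategy is applied to the triangle
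map in \cite{GO24}. It determines the extension type of every bispecial factor
from its history. It then compares strong and weak bispecial factors by
carrying inequalities between their abelianized vectors through the nine
substitutions, under constraints given by an automaton.

We count right special factors directly, and we never need left extensions.
Let $\tau_m$ be the product of the first $m$ substitutions. If two left-infinite
words end with distinct letters, the longest common suffix of their images under
$\tau_m$ depends only on these two letters. The three words so obtained account
for all right special factors (Proposition~\ref{prop:special}). Since we pass
from $\tau_m$ to $\tau_{m+1}$ by composing on the right, these words evolve by
concatenation, and it is enough to follow their lengths. The inductions on
abelianized vectors are then replaced by two immediate inequalities
(Lemma~\ref{lem:lengths}).

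Several ingredients come from earlier work. Counting through special factors is
classical \cite{Cas97}. Longest common suffixes indexed by pairs of letters are
used by Klouda and Pelantov\'a \cite{KP09} for fixed points of substitutions,
and appear in the $S$-adic setting in \cite{Ler13,GLL21}. Creutz and Pavlov
\cite{CP23} use common suffixes to list the right special factors of certain
subshifts of very low complexity, and obtain a formula for $p(n+1)-p(n)$ of the
same kind as ours. From \cite{BL15} we keep the use of desubstitution, the role
of the restriction stated in Lemma~\ref{lem:restriction}, and the idea that each
range of $3$'s in $(p(n+1)-p(n))_n$ is compensated by the range of $2$'s before
it. No result of these papers is assumed in our proof.

As in \cite{BL15}, Theorem~\ref{thm:main} combines with a theorem of
Boshernitzan \cite{Bos84} to give the following consequence.

\begin{theorem}[\bf Frequencies and Convergence]\label{thm:conv}
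Under the same assumptions, the subshift generated by $\bu$ is uniquely ergodic,
and $\bx$ is the vector of letter frequencies of $\bu$. The incidence matrices
$M_m$ of the successive substitutions satisfy
$\bigcap_m M_0\cdots M_m\RR_+^3=\RR_+\bx$.
\end{theorem}

Section~\ref{sec:algo} recalls the algorithm and establishes the two properties
of it that we need. Right special factors are described in
Section~\ref{sec:special}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:conv} derives Theorem~\ref{thm:conv}.

\section{The Arnoux-Rauzy-Poincar\'e Algorithm}\label{sec:algo}

\subsection{The algorithm and its $S$-adic words}

Let $\A=\{1,2,3\}$. The symbols $i,j,k$ always denote the three letters in some
order. The \emph{Arnoux-Rauzy substitutions} $\alpha_k$ and the
\emph{Poincar\'e substitutions} $\pi_{jk}$ are
\[
\alpha_k:\ i\mapsto ik,\ j\mapsto jk,\ k\mapsto k,
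\qquad\qquad
\pi_{jk}:\ i\mapsto ijk,\ j\mapsto jk,\ k\mapsto k .
\]
Let $\bx\in\Delta$ be \emph{totally irrational}, meaning that its entries are
linearly independent over $\QQ$. One step of the algorithm names the letters so
that $x_i<x_j<x_k$, and replaces $(x_i,x_j,x_k)$ by
\[
\begin{array}{lll}
(x_i,\ x_j,\ x_k-x_i-x_j) & \text{if } x_k>x_i+x_j, & \text{with output } \alpha_k,\\[2pt]
(x_i,\ x_j-x_i,\ x_k-x_j) & \text{if } x_k<x_i+x_j, & \text{with output } \pi_{jk}.
\end{array}
\]
The new entries are again positive and rationally independent, so the step can
be repeated forever without ties. We do not renormalize the vector, as this has
no effect on the outputs. In both cases the sum of the entries decreases by
$x_i+x_j$.

For $m\geq0$, let $\sigma_m$ be the output of step $m$, and let $k_m$ be the
index of the largest entry just before this step. Fix any letter $a_0$ and set
\[
\tau_m=\sigma_0\cdots\sigma_{m-1},\qquad
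\bu^{(m)}=\lim_{n\to\infty}\sigma_m\cdots\sigma_n(a_0^\infty),\qquad
\bu=\bu^{(0)},
\]
where $\tau_0$ is the identity. The limits exist because each $\sigma_n(a_0)$
begins with $a_0$. The word $\bu$ is the one in Theorem~\ref{thm:main}. We have
$\bu^{(m)}=\sigma_m(\bu^{(m+1)})$ and $\bu=\tau_m(\bu^{(m)})$. Two facts can be
read from the definition of the substitutions.
\begin{enumerate}[label=(S\arabic*)]
\item The word $\sigma_m(a)$ begins with $a$. It ends with $k_m$, and contains
no other occurrence of $k_m$.
\item If $\sigma_m=\alpha_k$, then $i$ and $j$ are always followed by $k$ in
$\bu^{(m)}$. If $\sigma_m=\pi_{jk}$, then $i$ is always followed by $j$, and $j$
by $k$.
\end{enumerate}

\subsection{Two properties of the directive sequence}

\begin{lemma}\label{lem:restriction}
Let $r<m$ be such that $\sigma_r=\pi_{jk}$ and $k_m=k$. If
$\sigma_{r+1},\dots,\sigma_{m-1}$ are all Arnoux-Rauzy substitutions, then one of
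them is $\alpha_i$. In particular, $m\neq r+1$.
\end{lemma}

\begin{proof}
After step $r$, entry $k$ is smaller than entry $i$, because $x_k-x_j<x_i$. As
long as this holds, $\alpha_k$ cannot be the output, and a step with output
$\alpha_j$ changes neither of these two entries. As entry $k$ is the largest
just before step $m$, a step with output $\alpha_i$ has occurred.
\end{proof}

\begin{lemma}\label{lem:letters}
Every letter occurs infinitely often in every $\bu^{(m)}$.
\end{lemma}

\begin{proof}
Let $B_m\neq\emptyset$ be the set of letters occurring infinitely often in
$\bu^{(m)}$. It contains all the letters of $\sigma_m(b)$ for $b\in B_{m+1}$.
Hence $B_{m+1}\subseteq B_m$ and $k_m\in B_m$. Choose $m_0$ such that $B_m$ is a
constant set $B$ for $m\geq m_0$, and suppose that some letter $e$ is not in $B$.

Let $m\geq m_0$. Then $e\neq k_m$. If $\sigma_m=\pi_{jk}$, then $k_{m+1}\in B$
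is $i$ or $j$ by Lemma~\ref{lem:restriction}; its image under $\sigma_m$
contains $j$, so $j\in B$ and $e=i$. Thus, from step $m_0$ on, entry $e$ is
never the largest and never changes. Each step then lowers the sum of the
entries by at least this fixed positive amount, which is absurd.
\end{proof}

\section{Right Special Factors under Arnoux-Rauzy and Poincar\'e
Substitutions}\label{sec:special}

For a factor $w$ of $\bu$, let $E^+(w)$ be the non-empty set of letters $a$ such
that $wa$ is a factor of $\bu$. The factor $w$ is \emph{right special} if
$\Card\,E^+(w)\geq2$. Grouping the factors of length $n+1$ by their prefix of
length $n$ gives
\begin{equation}\label{eq:count}
p(n+1)-p(n)=\sum_{w}\bigl(\Card\,E^+(w)-1\bigr),
\end{equation}
where $w$ runs over the right special factors of length $n$.

\subsection{Common suffixes}

Below, $X$ and $Y$ denote arbitrary left-infinite words over $\A$; they need not
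be related to $\bu$.

\begin{lemma}[\bf Common suffixes]\label{lem:suffix}
For $m\geq0$ and letters $a\neq b$, the longest common suffix of $\tau_m(Xa)$
and $\tau_m(Yb)$ is a finite word $s_m(a,b)=s_m(b,a)$ which does not depend on
$X$ and $Y$. It is empty for $m=0$. If $\sigma_m=\alpha_k$, then
\begin{equation}\label{eq:AR}
s_{m+1}(a,b)=s_m(a,b)\,\tau_m(k)\qquad\text{for all } a\neq b,
\end{equation}
and if $\sigma_m=\pi_{jk}$, then
\begin{equation}\label{eq:P}
s_{m+1}(i,k)=s_{m+1}(j,k)=s_m(j,k)\,\tau_m(k),\qquad
s_{m+1}(i,j)=s_m(i,k)\,\tau_m(jk).
\end{equation}
\end{lemma}

\begin{proof}
The case $m=0$ is clear. Whatever $X$ is, we have $\alpha_k(Xa)=\cdots ak$ for
each of the three letters $a$, and
\[
\pi_{jk}(Xi)=\cdots ijk,\qquad
\pi_{jk}(Xj)=\cdots kjk,\qquad
\pi_{jk}(Xk)=\cdots kk .
\]
So $\sigma_m(Xa)=X'a'z$ and $\sigma_m(Yb)=Y'b'z$, where the word $z\in\{k,jk\}$
and the letters $a'\neq b'$ do not depend on $X$ and $Y$. By induction, the
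longest common suffix of the images of these two words under $\tau_m$ is
$s_m(a',b')\,\tau_m(z)$. This gives \eqref{eq:AR} and \eqref{eq:P}.
\end{proof}

Let $s_m$ be the shortest of the three words $s_m(a,b)$. Any two of these words
are suffixes of a same word $\tau_m(Xa)$. Hence $s_m$ is a suffix of all three,
and it is the longest suffix common to all the words $\tau_m(X)$. We set
\[
c_m=|s_m|\qquad\text{and}\qquad h_m(a)=|\tau_m(a)| .
\]
By (S1), $h_m(a)$ is non-decreasing in $m$.

\begin{lemma}[\bf Lengths]\label{lem:lengths}
For all $m\geq 0$ and all letters $a\neq b$,
\begin{enumerate}[label=\rm(\roman*)]
\item $c_{m+1}\geq c_m+h_m(k_m)$; in particular $(c_m)_m$ is increasing and $c_m\geq m$;
\item $|s_m(a,b)|\leq c_m+h_m(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every word $\tau_{m+1}(X)$ has the form $\tau_m(Yk_m)$, so it ends with
$s_m\tau_m(k_m)$.

(ii) Write $s_m=s_m(e,f)$. The words $\tau_m(Xea)$ and $\tau_m(Xfa)$ both end
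with $s_m(a,b)$, and their longest common suffix is $s_m\tau_m(a)$.
\end{proof}

\subsection{Description of the right special factors}

\begin{definition}[\bf Principal word, critical index]
A word is \emph{principal} if it is a suffix of some $s_m$. An index $m$ is
\emph{critical} if $\sigma_m$ is a Poincar\'e substitution $\pi_{jk}$ and
\[
g_m:=|s_m(i,j)|-c_m>0 .
\]
In that case, $I_m$ denotes the interval of integers $(c_m,\,c_m+g_m]$.
\end{definition}

For $a\neq k_m$, the word $s_m(a,k_m)$ is a suffix of every $\tau_m(Yk_m)$, hence
of every $\tau_{m+1}(X)$, hence of $s_{m+1}$. Therefore
\begin{equation}\label{eq:principal}
s_m(a,k_m)\ \text{ is principal for each } a\neq k_m .
\end{equation}
It also follows that $s_m$ is a suffix of $s_{m+1}$. As $c_m\geq m$, there is
exactly one principal word of each length.

\begin{proposition}[\bf Right special factors]\label{prop:special}
\leavevmode
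\begin{enumerate}[label=\rm(\roman*)]
\item Every principal word $w$ is a factor of $\bu$, and $E^+(w)=\A$.
\item Let $w$ be a factor of $\bu$ which is not principal, and let $a\neq b$
belong to $E^+(w)$. Then there is a critical index $m$, with $\sigma_m=\pi_{jk}$,
such that $|w|\in I_m$, $w$ is a suffix of $s_m(i,j)$, and $\{a,b\}=\{j,k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $m\geq0$ and $a\in\A$. By Lemma~\ref{lem:letters}, $\bu^{(m)}$ has a
prefix $va$ with $|v|\geq c_m$. Then $\tau_m(v)$ ends with $s_m$ and $\tau_m(a)$
begins with $a$, so $s_ma$ is a factor of $\bu$.

(ii) Consider the indices $m$ for which $\bu^{(m)}$ has prefixes $va$ and $v'b$
such that $w$ is a suffix of both $\tau_m(v)$ and $\tau_m(v')$. The index $0$ is
one of them. For each of them, $w$ and $s_m$ are suffixes of $\tau_m(Xv)$ and $w$
is not principal, so $|w|>c_m\geq m$. We may therefore take the largest such $m$.
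Since $w$ is non-empty, so are $v$ and $v'$. Let $e$ and $f$ be their last
letters, and let $k=k_m$.

Suppose that $e=f$. This letter is followed by both $a$ and $b$ in $\bu^{(m)}$,
so it is $k$ by (S2). By (S1), we get $v=\sigma_m(y)$ and $v'=\sigma_m(y')$,
where $ya$ and $y'b$ are prefixes of $\bu^{(m+1)}$. This contradicts the
maximality of $m$.

Thus $e\neq f$, and $w$ is a suffix of $s_m(e,f)$ by Lemma~\ref{lem:suffix}. By
\eqref{eq:principal}, $e$ and $f$ are the two letters other than $k$. They are
followed in $\bu^{(m)}$ by the distinct letters $a$ and $b$. By (S2), this forces
$\sigma_m$ to be a Poincar\'e substitution $\pi_{jk}$, with $\{a,b\}=\{j,k\}$.
Finally $c_m<|w|\leq|s_m(i,j)|$, so $m$ is critical and $|w|\in I_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to see that the intervals $I_m$ stay disjoint when each of them is
doubled to the left. This plays the role of the comparisons between strong and
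weak bispecial factors in \cite[Section~5]{BL15}.

\begin{lemma}[\bf Separation]\label{lem:separation}
The intervals $(c_m-g_m,\,c_m+g_m]$, for $m$ critical, are pairwise disjoint and
contain only positive numbers.
\end{lemma}

\begin{proof}
Consider the three differences $|s_t(a,b)|-c_t$. They vanish for $t=0$, and an
Arnoux-Rauzy step leaves them unchanged, by \eqref{eq:AR}. After a step
$\sigma_t=\pi_{jk}$, they vanish for the two pairs containing $k$: indeed
$s_{t+1}(i,k)=s_{t+1}(j,k)$ by \eqref{eq:P}, so this word is a suffix of every
$\tau_{t+1}(X)$.

Let $m$ be critical. At time $m$, the difference for the pair
$\A\setminus\{k_m\}$ is $g_m>0$. Hence there is a last Poincar\'e step $r$ before
$m$, and $k_r=k_m$. Name the letters so that $\sigma_r=\pi_{jk}$. By
Lemma~\ref{lem:lengths}~(ii),
\[
g_m=|s_{r+1}(i,j)|-c_{r+1}\leq h_{r+1}(j)=h_r(j)+h_r(k).
\]
By Lemma~\ref{lem:restriction}, $\sigma_t=\alpha_i$ for some $t$ with $r<t<m$.
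Lemma~\ref{lem:lengths}~(i) at steps $r$ and $t$, together with
$h_t(i)\geq h_{r+1}(i)$, gives
\[
c_m\geq c_r+h_r(k)+h_{r+1}(i)=c_r+h_r(i)+h_r(j)+2h_r(k).
\]
Subtracting, we obtain
\[
c_m-g_m\geq c_r+h_r(i)+h_r(k)>0 .
\]
Now let $\ell<m$ be critical, so that $\ell\leq r$. The number $c_\ell+g_\ell$ is
the length of some $s_\ell(a,b)$, and every pair $\{a,b\}$ contains $i$ or $k$.
By Lemma~\ref{lem:lengths}~(ii) again,
\[
c_\ell+g_\ell\leq c_\ell+h_\ell(i)+h_\ell(k)\leq c_r+h_r(i)+h_r(k)\leq c_m-g_m .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the union of the intervals $I_m$. By
Proposition~\ref{prop:special}~(i), the principal word of length $n$ contributes
$2$ to the sum \eqref{eq:count}. If $n\notin I$, there is no other right special
factor of length $n$, by Proposition~\ref{prop:special}~(ii). If $n\in I$, then
$n$ lies in a single $I_m$, by Lemma~\ref{lem:separation}. The same proposition
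then leaves at most one other right special factor of length $n$, and allows it
only two extensions. Thus $p(n+1)-p(n)\in\{2,3\}$, and the value $3$ requires
$n\in I$. Since $p(0)=1$,
\[
2n+1\leq p(n)\leq 2n+1+\Card\bigl(I\cap\{0,\dots,n-1\}\bigr).
\]
By Lemma~\ref{lem:separation}, the map sending $q\in I_m$ to $q-g_m$ is an
injection from $I\cap\{0,\dots,n-1\}$ into $\{0,\dots,n-1\}\setminus I$. The
last term above is therefore at most $n/2$.
\end{proof}

The following remark and example are complements, not used elsewhere in the
proofs.

\begin{remark}[\bf Exact formula]\label{rem:exact}\rm
In fact $p(n+1)-p(n)=3$ if and only if $n\in I$. Let $m$ be critical, with
$\sigma_m=\pi_{jk}$, and let $w$ be the suffix of length $n\in I_m$ of
$s_m(i,j)$. The words $ij$ and $jk$ occur arbitrarily far in $\bu^{(m)}$, so $wj$
and $wk$ are factors of $\bu$. If $w$ were principal, it would be a suffix of
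some $\tau_m(Yk)$, hence of all three words $s_m(a,b)$, whereas $n>c_m$. So $w$
is a second right special factor of length $n$.
\end{remark}

\begin{example}\label{ex:lower}\rm
By reversing steps of the algorithm, one can put an Arnoux-Rauzy substitution in
front of any directive sequence, and $\pi_{23}$ in front of any one that starts
with $\alpha_1$. So for each $N\geq0$, some totally irrational vector has a
directive sequence starting with
$\alpha_3^N\pi_{23}\alpha_1\pi_{23}\alpha_1\pi_{23}$. Lemma~\ref{lem:suffix}
gives:
\[
\begin{array}{c|c|c|c|c}
m&\sigma_m&(h_m(1),h_m(2),h_m(3))&c_m&|s_m(1,2)|\\
\hline
N  &\pi_{23}&(N+1,\ N+1,\ 1)          &N     &N\\
N+1&\alpha_1&(2N+3,\ N+2,\ 1)         &N+1   &2N+2\\
N+2&\pi_{23}&(2N+3,\ 3N+5,\ 2N+4)     &3N+4  &4N+5\\
N+3&\alpha_1&(7N+12,\ 5N+9,\ 2N+4)    &5N+8  &8N+13\\
N+4&\pi_{23}&(7N+12,\ 12N+21,\ 9N+16) &12N+20&15N+25
\end{array}
\]
The first two critical indices are $N+2$ and $N+4$, with $g_{N+2}=N+1$ and
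$g_{N+4}=3N+5$. By Remark~\ref{rem:exact}, $p(15N+26)=34N+59$.
\end{example}

\section{Convergence and unique ergodicity}\label{sec:conv}

For completeness we include the deduction of Theorem~\ref{thm:conv}, which
follows \cite{BL15}. Boshernitzan's theorem \cite{Bos84} states that a uniformly
recurrent word with $\limsup p(n)/n<3$ generates a uniquely ergodic subshift. We
also use the standard fact that, in such a subshift, the frequencies of factors
exist uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Lemma~\ref{lem:letters} holds for each choice of $a_0$. Hence, given $m$, the
three words $\sigma_m\cdots\sigma_{n-1}(b)$, $b\in\A$, contain every letter once
$n$ is large. In particular $h_n(b)\to\infty$ for every $b$. A factor of $\bu$
occurs in some prefix $\tau_m(a_0)$, and so in all three words $\tau_n(b)$ for
some $n$. As $\bu$ is a concatenation of these three words, it is uniformly
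recurrent. Theorem~\ref{thm:main} and Boshernitzan's theorem give unique
ergodicity.

Let $\mathbf f\in\Delta$ be the vector of letter frequencies. The columns of
$M_0\cdots M_{n-1}$ count the letters of the factors $\tau_n(b)$, so their
directions tend to that of $\mathbf f$. The intersection of the cones
$M_0\cdots M_{n-1}\RR_+^3$ is thus contained in $\RR_+\mathbf f$. It contains
$\bx$, because step $m$ multiplies the current vector by $M_m^{-1}$ and keeps it
positive. Hence $\mathbf f=\bx$, and the intersection is $\RR_+\bx$.
\end{proof}

\section{Conclusion}

The algorithm enters the proof of Theorem~\ref{thm:main} only through
Lemmas~\ref{lem:restriction} and~\ref{lem:letters}. The bounds therefore hold for
any sequence of Arnoux-Rauzy and Poincar\'e substitutions with these two
properties. Example~\ref{ex:lower} shows that the constant $\frac52$ in
Theorem~\ref{thm:main} cannot be replaced by anything smaller than
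$\frac{34}{15}$. We have not determined the best constant. By
Remark~\ref{rem:exact}, it depends only on the linear recurrences for lengths
that come from \eqref{eq:AR} and \eqref{eq:P}.

\end{document}
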